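\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{Problem}{Problem}
\newtheorem*{ResultA}{Result 1}
\newtheorem*{ResultB}{Result 2}
\newtheorem*{ResultC}{Result 3}
\newtheorem*{ResultD}{Result 4}
\newtheorem*{Mainlemma}{Main lemma}
\newtheorem*{HZ}{Theorem of Huisgen-Zimmermann}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Findim}{Findim}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\soc}{soc}

\begin{document}

\title{Upper bounds for the finitistic dimension of monomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
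The big finitistic dimension of a monomial algebra with $n$ simple modules and socle of length $s$ is shown to be at most $8s-6n-1$. If the global dimension is finite, then the Loewy length is at most $2s-1$, and this is optimal. As a consequence, Gustafson's linear bounds for Nakayama algebras extend, with larger constants, to all tame monomial algebras. This answers a question of Happel and Zacharia for that class.
\end{abstract}

\maketitle

\section*{Introduction}

The big finitistic dimension of a finite dimensional algebra $A$ is
\[
\Findim(A):=\sup\{\pd M \mid M \text{ is an arbitrary $A$-module with } \pd M<\infty\}.
\]
It bounds the little finitistic dimension, and it equals the global dimension whenever the latter is finite. The finitistic dimension conjecture predicted that these dimensions are finite, but a counterexample has recently been announced in \cite{OAI}. For monomial algebras finiteness is a theorem of Green, Kirkman and Kuzmanovich \cite{GKK}, and it remains to understand which data of the algebra control the value.

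The model for an answer is Gustafson's theorem \cite{Gus}: a Nakayama algebra of finite global dimension with $n$ simple modules has global dimension at most $2n-2$ and Loewy length at most $2n-1$. Both bounds are attained, and neither refers to the lengths of the relations. For monomial algebras no bound in terms of $n$ can exist, because Green \cite{Gre} constructed monomial algebras with two simple modules and arbitrarily large finite global dimension. Igusa and Zacharia \cite{IgZa} obtained a bound by the vector space dimension of the radical. Huisgen-Zimmermann \cite{Hui1,Hui2} determined the finitistic dimensions up to an error of one from the projective dimensions of the right ideals generated by paths. See \cite{Sar} for recent formulas for special biserial algebras. These results all depend on the set of nonzero paths, which can be arbitrarily large even for a Nakayama algebra on a fixed quiver.

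Happel and Zacharia asked whether the algebras of finite global dimension on a fixed quiver have bounded vector space dimension, and they pointed out that this was open even for monomial algebras (see \cite[Section 4]{HaZa}). We consider the following problem:

\begin{Problem}
Extend Gustafson's two bounds to arbitrary monomial algebras. In particular, decide whether the finitistic dimension of a tame monomial algebra is bounded linearly in the number of simple modules.
\end{Problem}

The invariant that replaces $n$ turns out to be the length $s$ of the socle of the right regular module. One always has $s\geq n$, with equality for Nakayama algebras. There are four results. Results 1 and 2 hold for all monomial algebras. Results 3 and 4 follow from them, because $s>4n$ forces wild representation type.

\begin{ResultA}[see Theorem \ref{findim}]
Let $A$ be a monomial algebra with $n$ simple modules and let $s$ be the length of $\soc(A_A)$. Then
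\[
\Findim(A)\leq 8s-6n-1 .
\]
\end{ResultA}

\begin{ResultB}[see Theorem \ref{loewy}]
If in addition $A$ has finite global dimension, then the Loewy length of $A$ is at most $2s-1$. This bound is optimal.
\end{ResultB}

For $s=n$, Result 2 is Gustafson's bound, and Result 1 exceeds his bound by one. Gustafson's examples show that the linear order of growth in Result 1 is optimal. We do not claim that the coefficient $8$ is optimal, and we do not know whether $2s-2$ is a bound in general.

\begin{ResultC}[see Theorem \ref{tame}]
Let $A$ be a monomial algebra with $n$ simple modules which is not wild. Then $\Findim(A)\leq 26n-1$. The bound improves to $18n-1$ if $A$ is representation-finite, and to $10n-1$ if $A$ is a string algebra.
\end{ResultC}

\begin{ResultD}[see Corollary \ref{finite}]
Over a fixed field there are, up to isomorphism, only finitely many monomial algebras with $n$ simple modules which have finite global dimension and are not wild. Each of them has dimension at most $4n(8n-1)$.
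\end{ResultD}

Result 4 answers the question of Happel and Zacharia for tame monomial algebras, with a bound depending only on the number of vertices. We make no statement on their question for wild algebras.

The proof of Result 1 follows a minimal projective resolution along a single infinite word. There it is described by iterating Gustafson's function, in the manner of the resolutions of Green, Happel and Zacharia \cite{GHZ}. Gustafson's counting argument does not apply directly, since the word need not be periodic. We regard the two ends of a syzygy as two runs of one finite automaton, and finite projective dimension forces these runs to meet. The time needed to meet is an ultrametric, an idea from the theory of definite automata \cite{PRS}. Counting all states of the automaton would only give a bound by the dimension of the algebra. The main new step is to select fewer than $3s$ states, at which the two runs are found simultaneously often enough.

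\section{Preliminaries}

Throughout, $K$ is an arbitrary field and modules are right modules. A \emph{monomial algebra} is an algebra $A=KQ/I$, where $Q$ is a finite quiver and $I$ is an admissible ideal generated by paths. The number of vertices of $Q$ is denoted by $n$ and the Loewy length of $A$ by $\ell$. Paths are composed from left to right, $|p|$ is the length of a path $p$, and $e_v$ is the trivial path at $v$. A path is called \emph{zero} if it lies in $I$. The nonzero paths form a basis of $A$, and subpaths of nonzero paths are nonzero.

A \emph{child} of a nonzero path $p$ is a nonzero path $p\alpha$, where $\alpha$ is an arrow. We call $p$ \emph{maximal} if it has no child, and a \emph{fork} if it has at least two children. Every suffix of a fork is a fork. The maximal paths form a basis of $\soc(A_A)$, so their number is the length $s$ of this socle. Note that the trivial path at a sink is maximal.

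\begin{lemma}\label{children}
We have $s\geq n$, and at most $2(s-n)$ paths are children of forks.
\end{lemma}

\begin{proof}
The nonzero paths form $n$ rooted trees, whose leaves are the maximal paths. Let $c(p)$ be the number of children of $p$. Counting leaves gives $s-n=\sum (c(p)-1)$, where $p$ runs through the forks. Now use $c(p)\leq 2(c(p)-1)$ for $c(p)\geq 2$.
\end{proof}

For a nonzero path $p$ ending at $v$, let $Z(p)$ be the set of nonzero paths $q$ starting at $v$ such that $pq$ is zero and all proper prefixes of $pq$ are nonzero. The kernel of the projective cover $e_vA\to pA$ is spanned by the nonzero paths $u$ with $pu=0$. Each such $u$ has exactly one prefix in $Z(p)$. This gives the well-known formula
\begin{equation}\label{syz}
\Omega(pA)\cong\bigoplus_{q\in Z(p)}qA .
\end{equation}

The reduction from arbitrary modules to the modules $pA$ is provided by the next theorem.

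\begin{HZ}[\cite{Hui1}, see also \cite{Hui2}]
Let $A$ be a monomial algebra and $M$ an $A$-module, not necessarily finitely generated. Then $\Omega^2(M)$ is isomorphic to a direct sum of right ideals $pA$, where the $p$ are nonzero paths of positive length.
\end{HZ}

\section{Monomial algebras}

In this section $A$ is a monomial algebra with $n$ simple modules and $s$ maximal paths.

\subsection{Resolutions along infinite words}

It is convenient to be able to prolong every path. We therefore add an auxiliary loop $*_v$ at each vertex $v$, and we declare every path containing such a loop to be zero. This does not change the set of nonzero paths. Arrows and auxiliary loops are called \emph{letters}, and a finite or right infinite path in the enlarged quiver is called a \emph{word}.

For an infinite word $w=w_1w_2\cdots$ and integers $0\leq x\leq y$ we write $w(x,y]=w_{x+1}\cdots w_y$. For $x=y$ this means the trivial path at the starting vertex of $w_{x+1}$.

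\begin{definition}
The \emph{Gustafson function} of an infinite word $w$ is
\[
f(x)=f_w(x):=\min\{y>x \mid w(x,y] \text{ is zero}\}\qquad (x\geq 0).
\]
\end{definition}

The function $f$ is nondecreasing and satisfies $x<f(x)\leq x+\ell$. The number $f(x)-x$ depends only on the tail $w_{x+1}w_{x+2}\cdots$.

Suppose that $w$ begins with a nonzero path $p$ of positive length. The \emph{sequence of $p$ in $w$} is defined by
\[
x_0=0,\qquad x_1=|p|,\qquad x_{k+2}=f(x_k).
\]
We have $x_0<x_1<x_2$. Since $f$ is nondecreasing, so is the whole sequence.

\begin{lemma}\label{meet}
If $\pd pA=d<\infty$, then $x_j=x_{j+1}$ for some $j$ with $2\leq j\leq d+2$.
\end{lemma}

\begin{proof}
Assume that $x_0<x_1<\dots<x_{d+3}$, and put $p_k=w(x_k,x_{k+1}]$ for $0\leq k\leq d+1$. These paths are nonzero because $x_{k+1}<f(x_k)$. For $k\leq d$ we have $p_kp_{k+1}=w(x_k,f(x_k)]$, and so $p_{k+1}\in Z(p_k)$. By \eqref{syz}, the nonzero module $p_{d+1}A$ is a summand of $\Omega^{d+1}(pA)$, a contradiction.
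\end{proof}

\subsection{An automaton and its ultrametric}

We let letters act on nonzero paths. If $q$ is a nonzero path ending at $v$ and $a$ is a letter from $v$ to $v'$, put
\[
q\cdot a:=\begin{cases} qa &\text{if $qa$ is nonzero,}\\ e_{v'} &\text{otherwise.}\end{cases}
\]
A finite word acts letter by letter.

\begin{definition}
Let $q,q'$ be nonzero paths ending at the same vertex $v$. Define $h(q,q')$ as the least $k\geq 0$ such that $q\cdot u=q'\cdot u$ for all words $u$ of length $k$ starting at $v$. Put $h(q,q')=\infty$ if there is no such $k$.
\end{definition}

If the condition holds for $k$, then it holds for all larger integers. Hence
\begin{equation}\label{ultra}
h(q,q'')\leq\max\{h(q,q'),h(q',q'')\}.
\end{equation}
If $q\neq q'$ and $h(q,q')$ is finite, then for every letter $a$ starting at $v$ we have
\begin{equation}\label{drop}
h(q\cdot a,q'\cdot a)<h(q,q').
\end{equation}

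\begin{lemma}\label{hfinite}
Let $p$ be a nonzero path of positive length ending at $v$. If $\pd pA<\infty$, then $h(p,e_v)<\infty$.
\end{lemma}

\begin{proof}
Put $d=\pd pA$. Let $w$ be any infinite word beginning with $p$, and let $(x_k)$ be the sequence of $p$ in $w$. The path $p\cdot w(x_1,t]$ is trivial for $t=x_2,x_4,\dots$, and the path $e_v\cdot w(x_1,t]$ is trivial for $t=x_1,x_3,\dots$. By Lemma \ref{meet} the two paths agree for some $t=x_j$ with $j\leq d+2$, and hence for all larger $t$. Since $x_{k+1}\leq f(x_k)\leq x_k+\ell$, we have $x_j\leq(d+2)\ell$. This bound does not depend on $w$, and every finite word can be prolonged to an infinite one.
\end{proof}

\begin{lemma}\label{forest}
Let $X$ be a set of nonzero paths, and let $c$ be the number of vertices at which some path of $X$ ends. Let $\pi_1,\dots,\pi_r$ be two-element subsets of $X$, each consisting of two paths with the same end vertex. If the numbers $h(\pi_i)$ are finite and pairwise different, then $r\leq |X|-c$.
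\end{lemma}

\begin{proof}
Consider the graph with vertex set $X$ and edges $\pi_i$. If it contained a cycle, then the edge of the cycle with the largest value of $h$ would contradict \eqref{ultra}, applied repeatedly to the other edges. So the graph is a forest. It has at least $c$ components, because paths with different end vertices lie in different components.
\end{proof}

\subsection{Marked prefixes of maximal paths}

We now attach one distinguished prefix to each maximal path. Fix a total order on the arrows of $Q$.

\begin{definition}
Let $u$ be a finite word ending at $v$. If $v$ is a sink of $Q$, put $\delta(u):=*_v$. Otherwise let $q$ be the longest suffix of $u$ that is nonzero and not maximal. It exists because $e_v$ is such a suffix. Let $\delta(u)$ be the first arrow $\alpha$ with $q\alpha$ nonzero.

For a maximal path $\mu$, the \emph{standard word} $W(\mu)$ is the infinite word obtained from $\mu$ by applying the rule $u\mapsto u\delta(u)$ repeatedly.
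\end{definition}

\begin{lemma}\label{tail}
Let $\mu$ and $\lambda$ be maximal paths. Assume that $u\lambda$ is a prefix of $W(\mu)$ and that $|u\lambda|\geq|\mu|$. Then $W(\mu)=uW(\lambda)$.
\end{lemma}

\begin{proof}
Let $y$ be a finite word starting at the end vertex of $\lambda$. A suffix of $u\lambda y$ which is longer than $\lambda y$ has the form $u'\lambda y$. It is zero if $y$ has positive length, and it is zero or maximal if $y$ is trivial. Thus $\delta(u\lambda y)=\delta(\lambda y)$. Since $|u\lambda|\geq|\mu|$, all letters of $W(\mu)$ after $u\lambda$ are given by the rule $\delta$. The claim follows by induction on $|y|$.
\end{proof}

Two positions $x,y\geq0$ of an infinite word are called \emph{equivalent} if $f^i(x)=f^i(y)$ for some $i\geq 0$. This is an equivalence relation. Its classes are intervals, because $f$ is nondecreasing. Whether $x$ and $y$ are equivalent depends only on the tail of the word after $\min\{x,y\}$. A position $x$ is never equivalent to $f(x)$, since $f^{i+1}(x)>f^i(x)$.

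In the word $W(\mu)$ we have $f(0)=|\mu|+1$, as $\mu$ is maximal. So the class of $0$ is an interval $[0,z]$ with $z\leq|\mu|$.

\begin{definition}
With this $z$, the \emph{marked prefix} $m(\mu)$ of the maximal path $\mu$ is its prefix of length $z$.
\end{definition}

\begin{lemma}\label{marks}
Let $\mu$ and $\lambda$ be maximal paths with $W(\mu)=uW(\lambda)$. If the positions $0$ and $|u|$ of $W(\mu)$ are equivalent, then $m(\mu)=u\,m(\lambda)$.
\end{lemma}

\begin{proof}
The largest position of $W(\mu)$ equivalent to $0$ is also the largest one equivalent to $|u|$. The latter can be determined in the tail $W(\lambda)$, so it is $|u|+|m(\lambda)|$.
\end{proof}

\subsection{Finitistic dimension of monomial algebras}

\begin{Mainlemma}
Let $p$ be a nonzero path of positive length with $\pd pA<\infty$. Then
\[
\pd pA\leq 8s-6n-3 .
\]
\end{Mainlemma}

\begin{proof}
Put $d=\pd pA$. By \eqref{syz} there are nonzero paths $p=p_0,p_1,\dots,p_d$ of positive length such that $p_{k+1}\in Z(p_k)$ for $k<d$ and $Z(p_d)=\emptyset$. All modules $p_kA$ have finite projective dimension. Choose a maximal path $\lambda_d$ beginning with $p_d$, and an infinite word $w$ beginning with $p_0\cdots p_{d-1}\lambda_d$. The sequence of $p$ in $w$ satisfies
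\[
x_0<x_1<\dots<x_{d+2},\qquad p_k=w(x_k,x_{k+1}]\quad(0\leq k\leq d).
\]
For $0\leq k\leq d$ put $\lambda_k:=w(x_k,x_{k+2}-1]$. These paths are nonzero, and for $k=d$ this is the maximal path chosen above. Define $\lambda_{d+1}$ by $\lambda_d=p_d\lambda_{d+1}$. Since $Z(p_d)$ is empty, $p_dq$ is nonzero for every nonzero path $q$ starting at the end of $p_d$. Hence $\lambda_{d+1}$ is maximal as well.

For each $t$ with $x_1\leq t<x_{d+2}$ there is a unique $k\in\{0,\dots,d\}$ with $x_{k+1}\leq t<x_{k+2}$. With this $k$, put
\[
\pi_t:=\{\,w(x_k,t],\ w(x_{k+1},t]\,\}.
\]
This is a set of two different nonzero paths with the same end vertex.

\medskip
\noindent\textit{Claim 1.} The numbers $h(\pi_t)$ are finite and pairwise different.

\noindent\textit{Proof:} The first of them is finite by Lemma \ref{hfinite}. By \eqref{drop} it is enough to check that $\pi_{t+1}=\pi_t\cdot w_{t+1}$ whenever $t+1<x_{d+2}$. Let $k$ belong to $t$ as above. If $t+1<x_{k+2}$, then both paths stay nonzero when $w_{t+1}$ is appended. If $t+1=x_{k+2}$, then $k<d$. In this case the longer path is sent to a trivial path and the shorter one is sent to $p_{k+1}$. These are the two elements of $\pi_{t+1}$, and Claim 1 follows.

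\medskip
Call an index $j\in\{1,\dots,d\}$ \emph{branching} if $w(x_j,t-1]$ is a fork for some $t$ with $x_{j+1}\leq t<x_{j+2}$.

\medskip
\noindent\textit{Claim 2.} At most $2(s-n)$ indices are branching.

\noindent\textit{Proof:} Let $X$ consist of the $n$ trivial paths and all children of forks. Let $j$ be branching, with $t$ as in the definition. Then $w(x_j,t]$ is a child of a fork. If $t=x_{j+1}$, then $w(x_{j+1},t]$ is trivial. Otherwise it is a child of $w(x_{j+1},t-1]$, which is a suffix of a fork and hence a fork. Thus $\pi_t\subseteq X$. Different indices $j$ give different $t$. By Claim 1 and Lemmas \ref{forest} and \ref{children}, the number of branching indices is at most $|X|-n\leq 2(s-n)$.

\medskip
\noindent\textit{Claim 3.} If $j\in\{1,\dots,d\}$ is not branching, then $\lambda_{j-1}$ is maximal and $p_{j-1}\lambda_j$ is a prefix of $W(\lambda_{j-1})$.

\noindent\textit{Proof:} Let $x_{j+1}\leq t<x_{j+2}$ and put $q_t=w(x_j,t-1]$. The path $q_tw_t$ is nonzero and $q_t$ is not a fork. So $w_t$ is the only arrow $\alpha$ with $q_t\alpha$ nonzero.

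Take $t=x_{j+1}$ first. Then $q_t$ is a suffix of $\lambda_{j-1}$, so $\lambda_{j-1}w_t$ is the only possible child of $\lambda_{j-1}$. But this path is $w(x_{j-1},f(x_{j-1})]$, which is zero. Hence $\lambda_{j-1}$ is maximal.

Now let $t$ be arbitrary in the given range. The path $q_t$ is a suffix of $w(x_{j-1},t-1]$ which is nonzero and not maximal. The longest such suffix therefore ends with $q_t$, and the only arrow that can prolong it is $w_t$. This shows $\delta(w(x_{j-1},t-1])=w_t$. Consequently $w(x_{j-1},x_{j+2}-1]=p_{j-1}\lambda_j$ is a prefix of $W(\lambda_{j-1})$, which proves Claim 3.

\medskip
Call an index $k\in\{0,\dots,d\}$ \emph{regular} if $\lambda_k$ and $\lambda_{k+1}$ are maximal and
\[
W(\lambda_k)=p_kW(\lambda_{k+1}).
\]
Call it \emph{aligned} if, in addition, the positions $0$ and $|p_k|$ of $W(\lambda_k)$ are equivalent.

The index $d$ is regular by Lemma \ref{tail}. It is aligned, since $f(0)=f(|p_d|)=|\lambda_d|+1$ in $W(\lambda_d)$. An index $k<d$ is regular as soon as neither $k+1$ nor $k+2$ is a branching index. Indeed, Claim 3 shows that $\lambda_k$ is maximal and that $p_k\lambda_{k+1}$, which is longer than $\lambda_k$, is a prefix of $W(\lambda_k)$. The path $\lambda_{k+1}$ is maximal by Claim 3 if $k+1<d$, and by construction if $k+1=d$. So Lemma \ref{tail} applies.

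\medskip
\noindent\textit{Claim 4.} At most $s-1$ indices are aligned.

\noindent\textit{Proof:} Let $k$ be aligned. Lemma \ref{marks} gives $m(\lambda_k)=p_k\,m(\lambda_{k+1})$. Put $t=x_k+|m(\lambda_k)|$. As $|p_k|\leq|m(\lambda_k)|\leq|\lambda_k|$, we have $x_{k+1}\leq t<x_{k+2}$ and
\[
\pi_t=\{m(\lambda_k),\,m(\lambda_{k+1})\}.
\]
Different indices $k$ give different $t$. There are at most $s$ marked prefixes, so Claim 4 follows from Claim 1 and Lemma \ref{forest}.

\medskip
\noindent\textit{Claim 5.} If $k$ and $k+1$ are regular, then at least one of them is aligned.

\noindent\textit{Proof:} Let $(y_i)$ be the sequence of $p_k$ in the word $W(\lambda_k)$. Then $y_0=0$, $y_1=|p_k|$ and $y_2=|\lambda_k|+1=|p_k|+|p_{k+1}|$. Since $\pd p_kA$ is finite, Lemma \ref{meet} gives $y_j=y_{j+1}$ for some $j$. If $j$ is even, then $y_0$ and $y_1$ are equivalent, and $k$ is aligned. If $j$ is odd, then $y_1$ and $y_2$ are equivalent. These are the positions $0$ and $|p_{k+1}|$ of the tail $W(\lambda_{k+1})$, so $k+1$ is aligned. This proves Claim 5.

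\medskip
We can now count the indices $k\in\{0,\dots,d\}$. By Claim 2, for at most $6(s-n)$ of them one of $k+1,k+2,k+3$ is a branching index. Let $k$ be any other index. Either $k=d$, which is aligned, or both $k$ and $k+1$ are regular. By Claim 5, in either case $k$ or $k+1$ is aligned. By Claim 4 there are at most $2(s-1)$ such indices. Altogether
\[
d+1\leq 6(s-n)+2(s-1),
\]
which is the assertion.
\end{proof}

\begin{theorem}\label{findim}
Let $A$ be a monomial algebra with $n$ simple modules and let $s$ be the length of $\soc(A_A)$. Then $\Findim(A)\leq 8s-6n-1$.
\end{theorem}

\begin{proof}
Let $M$ be a module of finite projective dimension. Since $s\geq n\geq1$, the asserted bound is at least $1$, so we may assume $\pd M\geq2$. By the theorem of Huisgen-Zimmermann, $\Omega^2(M)$ is a direct sum of modules $pA$ with $|p|\geq1$. Each of them has finite projective dimension. The main lemma gives $\pd M=2+\pd\Omega^2(M)\leq 8s-6n-1$.
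\end{proof}

The global dimension is left-right symmetric. So if it is finite, one may take for $s$ the smaller of the lengths of $\soc(A_A)$ and $\soc({}_AA)$.

\subsection{Loewy length of monomial algebras of finite global dimension}

\begin{theorem}\label{loewy}
Let $A$ be a monomial algebra of finite global dimension and let $s$ be the length of $\soc(A_A)$. Then $\ell\leq 2s-1$ and $\dim_KA\leq s(2s-1)$.
\end{theorem}

\begin{proof}
Assume that there is a nonzero path $u$ of length $2s-1$. For $0\leq i\leq s$ let $u_i$ be obtained from $u$ by deleting the first $i$ arrows. Each $u_i$ is a prefix of a maximal path. There are only $s$ maximal paths, so we find $0\leq i<j\leq s$ such that $u_i$ and $u_j$ are prefixes of the same one. Write $u_i=cu_j$ and $r=j-i=|c|$. Then $c$ is an oriented cycle and $u_j$ is a prefix of $cu_j$. It follows that $u_i$ is a prefix of the infinite word $w=ccc\cdots$. Moreover,
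\[
|u_i|=2s-1-i\geq 2j-1-i\geq 2r-1 .
\]
Thus the Gustafson function of $w$ satisfies $f(0)\geq 2r$, and so $f(x)>x+r$ for $0\leq x<r$. Because $f(x+r)=f(x)+r$, this inequality holds for all $x\geq0$.

The sequence of $c$ in $w$ is given by $x_{2k}=f^k(0)$ and $x_{2k+1}=f^k(0)+r$. By the inequality just proved, it is strictly increasing. Lemma \ref{meet} shows that $cA$ has infinite projective dimension, a contradiction. Hence $\ell\leq 2s-1$.

Finally, every nonzero path is a prefix of one of the $s$ maximal paths, and each of these has at most $\ell$ prefixes.
\end{proof}

\begin{example}\label{nak}
Let $n\geq 2$. A Nakayama algebra with $n$ simple modules has $s=n$. The cyclic Nakayama algebra with Kupisch series $(n+1,\dots,n+1,n)$ has global dimension $2n-2$, see \cite{Gus} or \cite[Section 4]{HaZa}. Its radical has dimension $n^2-1$, while Theorem \ref{findim} gives the bound $2n-1$. It is also shown in \cite{Gus} that some Nakayama algebra of finite global dimension with $n$ simple modules has Loewy length $2n-1$. So the bound on the Loewy length in Theorem \ref{loewy} is attained for every $s\geq2$, and for $s=1$ it is attained by $K$.
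\end{example}

\section{Monomial algebras which are not wild}

Put $F=K\langle X,Y\rangle$. Recall that $A$ is \emph{wild} if there is an $F$-$A$-bimodule $B$, free of finite rank over $F$, such that the functor $-\otimes_FB$ on finite dimensional modules preserves indecomposability and reflects isomorphism. By Drozd's theorem \cite{Dro}, an algebra over an algebraically closed field is not wild exactly when it is tame or representation-finite.

A monomial algebra is a \emph{string algebra} if at most two arrows start and at most two arrows end at each vertex, and every arrow can be prolonged to a nonzero path of length two in at most one way on each side.

The following proposition is a routine reduction to the subspace problem.

\begin{proposition}\label{subspace}
Let $A$ be a monomial algebra and let $r$ be the number of maximal paths starting at a vertex $v$. If $r\geq4$, then $A$ is representation-infinite. If $r\geq5$, then $A$ is wild.
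\end{proposition}

\begin{proof}
Let $\mu_1,\dots,\mu_b$ be different maximal paths starting at $v$, with $b\in\{4,5\}$. They have positive length. For a finite dimensional vector space with $b$ subspaces, $\mathbf V=(V;U_1,\dots,U_b)$, put
\[
\Phi(\mathbf V):=(V\otimes_Ke_vA)\Big/\sum_{i=1}^bU_i\otimes\mu_i .
\]
The denominator is a submodule because the $\mu_i$ lie in the socle. The top of $\Phi(\mathbf V)$ is $V$.

A homomorphism $g\colon\Phi(\mathbf V)\to\Phi(\mathbf V')$ lifts to a map of the form
\[
y\otimes q\longmapsto\sum_c g_c(y)\otimes cq ,
\]
where $c$ runs through the nonzero paths from $v$ to $v$ and the $g_c\colon V\to V'$ are linear. The map induced by $g$ on the tops is $g_{e_v}$. For $y\in U_i$, the image of $y\otimes\mu_i$ lies in $\sum_jU'_j\otimes\mu_j$. Its coefficient at $\mu_i$ is $g_{e_v}(y)$, because $c\mu_i=\mu_i$ only for $c=e_v$. Thus $g_{e_v}(U_i)\subseteq U_i'$.

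It follows that $\Phi(\mathbf V)\cong\Phi(\mathbf V')$ implies $\mathbf V\cong\mathbf V'$. If $\mathbf V$ is indecomposable, then an idempotent endomorphism of $\Phi(\mathbf V)$ induces $0$ or $1$ on the top. It is therefore $0$ or $1$, and $\Phi(\mathbf V)$ is indecomposable.

For a finite dimensional $F$-module $N$, take $V=N\oplus N$ with the five subspaces $N\oplus0$, $0\oplus N$ and the graphs of $1$, $X$ and $Y$. This defines a fully faithful functor to spaces with five subspaces. Its composite with $\Phi$ is $-\otimes_FB$, where $B$ is obtained by applying the same construction to $N=F$. As a left $F$-module, $B$ is a finite direct sum of copies of $F^2$ and of the quotients $F^2/U_i\cong F$, so it is free of finite rank. Hence $A$ is wild if $r\geq5$.

For $r\geq 4$, use the first four subspaces and the modules $N=K[X]/(X^k)$ with $k\geq1$. This yields infinitely many nonisomorphic indecomposable $A$-modules.
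\end{proof}

\begin{theorem}\label{tame}
Let $A$ be a monomial algebra with $n$ simple modules.
\begin{enumerate}
\item If $A$ is not wild, then $\Findim(A)\leq26n-1$.
\item If $A$ is representation-finite, then $\Findim(A)\leq18n-1$.
\item If $A$ is a string algebra, then $\Findim(A)\leq10n-1$.
\end{enumerate}
In each of these classes, the largest finitistic dimension of an algebra with $n\geq 2$ simple modules is at least $2n-2$.
\end{theorem}

\begin{proof}
Proposition \ref{subspace} gives $s\leq4n$ in (1) and $s\leq3n$ in (2). In a string algebra a maximal path of positive length is determined by its first arrow, so $s\leq2n$ in (3). Now apply Theorem \ref{findim}. The algebra with Kupisch series $(n+1,\dots,n+1,n)$ from Example \ref{nak} belongs to all three classes.
\end{proof}

\begin{corollary}\label{finite}
Let $A$ be a monomial algebra with $n$ simple modules which has finite global dimension and is not wild. Then
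\[
\gldim(A)\leq26n-1,\qquad \ell\leq8n-1,\qquad \dim_KA\leq4n(8n-1).
\]
For fixed $K$ and $n$ there are only finitely many such algebras up to isomorphism.
\end{corollary}

\begin{proof}
The inequalities follow from Theorems \ref{tame} and \ref{loewy}, since $s\leq4n$. They bound the number of arrows of $Q$ and the length of the nonzero paths. A monomial algebra is determined by its quiver and its set of nonzero paths, so only finitely many algebras occur.
\end{proof}

\end{document}
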